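\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cW}{{\cal W}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\RG}{{\rm R}\Gamma}
\newcommand{\ra}{\rightarrow}

\begin{document}

\vspace*{10ex}

\begin{center}
{\LARGE\bf Riemann-Roch for Gauss-Manin Bundles\\[1ex] and Irregular Primes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section*{Introduction}

Let $f: X \ra S$ be a smooth projective morphism with geometrically
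connected fibres between smooth quasi-projective varieties over a field
$k$ of characteristic $0$. The sheaves
$\cH^j := R^jf_*(\Omega^\bullet_{X/S})$ are locally free; they are the
Gauss-Manin bundles of $f$. Applied to the de Rham complex, the
Adams-Riemann-Roch formula gives
\[\psi^a\Big(\sum_j (-1)^j[\cH^j]\Big) = \sum_j (-1)^j [\cH^j]
\quad {\rm in} \quad K_0(S)[a^{-1}].\]
Following Nori, K\"ock \cite{Ko} derives the Adams-Riemann-Roch formula
from cyclic tensor powers, and he compares these with the Frobenius
morphism in characteristic $p$. In one respect Frobenius does better.
If the Hodge spectral sequence degenerates with locally free terms, it
shows that $\psi^p$ fixes each $[\cH^j]$, whereas tensor powers only
see the alternating sum.

This leads to our problem: does Riemann-Roch hold degree by degree?
Maillot and R\"ossler \cite[Introduction, Remarque (2)]{MR2} ask, over
an arbitrary base, whether $\psi^a[\cH^j]=[\cH^j]$ in $K_0(S)[a^{-1}]$
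for almost all primes $a$. For even $t>0$, write the quotient $B_t/t$ of
the Bernoulli number in lowest terms as $\pm Z_t/D_t$ with
$Z_t,D_t>0$, and put $N_t := 2D_t$. For odd $t$, put $N_t:=2$. Since
$\psi^a$ multiplies the Chern class $c_t$ by $a^t$, a positive answer
would imply
\[N_t \cdot c_t(\cH^j) = 0 \quad {\rm in} \quad \CH^t(S). \tag{$*$}\]
Maillot and R\"ossler conjecture $(*)$ for algebraically closed $k$,
also for semistable $f$ \cite[Conjecture 1.1]{MR2}.

We show that the answer to their question is negative, already for
abelian schemes over smooth projective varieties over $\QQ$, and we
determine the odd primes at which it fails.

{\bf Theorem A} (Kummer criterion). For an odd prime $p$, the following
are equivalent.\\
(a) The prime $p$ is regular.\\
(b) For every abelian scheme $f:X \ra S$ as above, all $j$ and all
$a\ge1$ prime to $p$, we have $\psi^a[\cH^j]=[\cH^j]$ in
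$K_0(S)\otimes\ZZ_{(p)}$.\\
(c) For every principally polarized abelian scheme over a smooth
projective variety $S$ over $\QQ$ and all $t\ge1$, we have
$N_t\, c_t(\cH^1)=0$ in $\CH^t(S)\otimes \ZZ_{(p)}$.

{\bf Theorem B} (The conjecture at regular primes). Let $k$ be
algebraically closed. Suppose that $f$ is an abelian scheme, or that
$j=1$, or that the fibres of $f$ have dimension at most $2$. Then $(*)$
holds after inverting the numbers $Z_i$ for even $i \le t$. In
particular, it holds at every regular prime, including $2$, and it
holds integrally for $t \le 11$.

In the next two theorems, $\cH$ is the bundle $\cH^1$ of an abelian
scheme $A \ra S$, $\theta^l$ is the $l$-th Bott element, and $s_t$ is
the $t$-th power sum of the Chern roots. For a principal polarization,
the vanishing of the classes $s_t(\cH)$ up to torsion is Mumford's
relation $c(E)c(E^\vee)=1$ for the Hodge bundle $E$.

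{\bf Theorem C} (Upper bound). Let $S$ be a smooth quasi-projective
variety over any field. For all $l \ge 1$ and all even $t>0$, we have
\[\theta^l(\cH) = [\cO_{A[l]}] \quad{\rm in}\quad K_0(S)[l^{-1}],
\qquad 4D_tZ_t\cdot s_t(\cH)=0 \quad{\rm in}\quad \CH^t(S).\]

{\bf Theorem D} (Lower bound). Let $t>0$ be even and $g \ge 4t$. There
is a principally polarized abelian scheme of relative dimension $g$
over a smooth projective geometrically connected variety $S$ of
dimension $2t$ over $\QQ$ such that, for every odd prime $p$, the
following holds in $\CH^t(S)$.\\
(a) The order of $c_t(\cH)$ is divisible by the exponent of
$K_{2t-2}(\ZZ)\otimes\ZZ_{(p)}$. In particular, it is divisible by $p$
if $p \mid Z_t$.\\
(b) Let $p\nmid t$. Then $p$ divides the order of $s_t(\cH)$ if and only
if $p \mid D_tZ_t$. If $K_{2t-2}(\ZZ)\otimes\ZZ_{(p)}$ is cyclic, for
instance if Vandiver's conjecture holds for $p$, then this order and
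$D_tZ_t$ have the same $p$-part.\\
Both assertions remain true over every abelian extension of $\QQ$ and
over every number field of degree prime to $p$. They also hold for the
universal family over the moduli stack $\cA_g$.

For example, the order of $c_{12}(\cH)$ on $\cA_{48}$ over $\QQ$ is
divisible by $691$, although $N_{12}=65520$ is not. As there are
infinitely many irregular primes, $(*)$ fails over every number field.

We prove the first formula of Theorem C in section 1 by applying
Riemann-Roch to the Poincar\'e bundle. In section 2, we take its
$p$-adic logarithm. The result is a relation of Stickelberger type:
the $p$-adic zeta function, acting through Adams operations,
annihilates $\psi^a[\cH]-[\cH]$. This gives Theorems B and C; the prime
$2$ needs a separate argument with theta groups. The lower bound comes
from the boundary of $\cA_g$. In section 3, we use totally degenerate
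abelian varieties to construct a restriction map from the \'etale
cohomology of $\cA_g$ over $k$ to that of
$B\GL_g(\ZZ)\times\Spec(k)$. It sends the Chern classes of the Hodge
bundle to those of the standard representation. In section 4, we show
that the latter detect $K_{2t-2}(\ZZ)$. Theorems A and D follow in
section 5.

The classes $c_t(\cH^1)$ are torsion by work of Mumford \cite{Mu3} for
curves, of van der Geer \cite{vdG} for abelian schemes, and of Esnault
and Viehweg \cite{EV} in the semistable case. Bounds involving
Bernoulli numerators were found by Maillot and R\"ossler \cite{MR1} at
primes $p>t$, over $\CC$ and on toroidal compactifications, and by
Moonen \cite{Mo} at primes $p>2g+\dim(S)+1$. What is new in Theorems B
and C is that they cover the small primes and come from identities in
$K_0$. The known lower bounds are topological and involve only
denominators: for even $t\le 2g$ and $g \geq 2$, the class $c_t(\cH)$ has order
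$N_t$ in the singular cohomology of $\cA_g$, by Ekedahl and van der
Geer \cite{EG} and Bishop and Zeng \cite{BZ}. For curves and for the
alternating sum, no numerators occur even in the Chow ring
\cite{MR2, BZ}. Theorem D shows that on $\cA_g$ they do occur. The
closest earlier result of this kind is due to Feng, Galatius and
Venkatesh \cite{FGV}, who find $K_{2t-2}(\ZZ)$ in the Galois action on
the stable homology of $\cA_g$ by means of complex multiplication.
Like them, we use Soul\'e's idea \cite{So} of combining cyclotomic ideal
classes with the homology of a cyclic group.

We do not settle the conjecture itself. Over an algebraically closed
field it remains open at irregular primes, even for abelian schemes
(see section 6). Our upper bounds do not cover singular fibres or
general $\cH^j$.

\bigskip

{\bf Notations}. A variety is a connected smooth quasi-projective
scheme over a field $k$. We write $M_{(p)} := M\otimes \ZZ_{(p)}$, and
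$v_p$ is the $p$-adic valuation. For an abelian scheme $A$ of relative
dimension $g$ over a variety $S$, let $e$ be the zero section, $\hat A$
the dual, and $E_A := e^*\Omega^1_{A/S}$. Such an $A$ is projective
over $S$, we have $\cH^j=\Lambda^j\cH$, and there is an exact sequence
\[0 \ra E_A \ra \cH \ra E_{\hat A}^\vee \ra 0.\]
In characteristic $0$, isogenies induce isomorphisms of Hodge bundles,
so that $[\cH]=[E_A]+[E_A^\vee]$.

The Bott element is multiplicative in exact sequences, and
$\theta^l(L)=1+L+\ldots+L^{l-1}$ for a line bundle $L$. For a projective
morphism $h:Y\ra Z$ of varieties with cotangent element
$T_h^\vee=[\Omega_Y^1]-h^*[\Omega_Z^1]$, the Adams-Riemann-Roch formula
\cite[Chapter V]{FL} reads
\[\psi^l(h_*y) = h_*\big(\theta^l(T_h^\vee)^{-1}\psi^l(y)\big)
\quad{\rm in}\quad K_0(Z)[l^{-1}].\]

We use the following consequences of the von Staudt and Kummer
congruences \cite{Wa}. The number $v_p(N_t)$ is the minimum of
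$v_p(a^t-1)$ over all $a$ prime to $p$. For odd $p$, any primitive root
modulo $p^2$ attains this minimum for all $t$. All $Z_t$ are odd, and
$Z_2=\ldots=Z_{10}=1$, $Z_{12}=691$. Let $t(p)$ be the least even $t>0$
with $p\mid Z_t$, or $\infty$ if there is none. Then $p$ is regular if
and only if $t(p)=\infty$.

\bigskip

\section*{\S 1 The Bott Element of the de Rham Bundle}

Let $A$ be an abelian scheme over a variety $S$ over an arbitrary
field. We express $\theta^l(\cH)$ through the torsion points of $A$ and
deduce that it is invariant under Adams operations.

{\bf Theorem 1.1}. For all $l\ge1$, we have
$\theta^l(\cH)=[\cO_{A[l]}]$ in $K_0(S)[l^{-1}]$.

{\bf Proof}. Let $P$ be the Poincar\'e bundle on $A\times_S\hat A$, let
$h:A\times_S\hat A\ra S$ be the structure map, and put
$\omega:=\det(E_{\hat A})$. By \cite[Corollary 27.230]{GW}, we have
$R\,{\rm pr}_{1*}(P)\cong e_*(\omega^{-1})[-g]$. Since
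$P^{\otimes l}\cong([l]\times1)^*P$, flat base change along
$[l]:A\ra A$ gives
\[h_*[P^{\otimes l}] = (-1)^g\,[\cO_{A[l]}]\cdot\omega^{-1}.\]
In particular, $h_*[P]=(-1)^g\omega^{-1}$. The cotangent bundle of $h$
is $h^*(E_A\oplus E_{\hat A})$. Hence Riemann-Roch for $h$ and $P$, with
the projection formula, yields
\[\theta^l(E_A)\,\theta^l(E_{\hat A})\,\omega^{-l}
=[\cO_{A[l]}]\cdot\omega^{-1}.\]
For a line bundle $L$, we have $\theta^l(L^{-1})=L^{1-l}\theta^l(L)$. By
the splitting principle,
$\theta^l(E_{\hat A}^\vee)=\omega^{1-l}\theta^l(E_{\hat A})$. Thus
$[\cO_{A[l]}]=\theta^l(E_A)\theta^l(E_{\hat A}^\vee)=\theta^l(\cH)$.

{\bf Corollary 1.2}. For all $a,l\ge1$, we have
$\psi^a\theta^l(\cH)=\theta^l(\cH)$ in $K_0(S)[(al)^{-1}]$.

{\bf Proof}. The morphism $[l]:A\ra A$ is finite and flat, and its
cotangent element is zero because $\Omega^1_{A/S}$ comes from $S$. By
Riemann-Roch, $\psi^a$ fixes the class of $[l]_*\cO_A$ in
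$K_0(A)[a^{-1}]$. Pull back along $e$ and apply Theorem 1.1.

{\bf Remark 1.3}. For a prime $l$, Theorem 1.1 can be read as a fixed
point formula for cyclic powers. By \cite[Proposition 3.2]{Ko}, the
element $\theta^l(\cH)$ agrees, modulo induced representations, with
the de Rham Euler characteristic of $A^l/\Delta(A)$ equipped with the
cyclic permutation. The fixed scheme of this permutation is $A[l]$.
Rationally, Theorem 1.1 amounts to the known identity ${\rm Td}(\cH)=1$.
The use of the Poincar\'e bundle in this context appears in
\cite{EG, Mo}.

\bigskip

\section*{\S 2 A Relation of Stickelberger Type}

Let $S$ be a variety and $p$ a prime. We turn Corollary 1.2 into an
additive relation and solve it. This is modelled on Adams' treatment of
the Bott element in topology \cite{Ad}, and the logarithm used below is
that of tom Dieck \cite{tD}.

Since $\ZZ_{(p)}$ is a binomial ring, $K_0(S)_{(p)}$ is a
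$\lambda$-ring. Let $F^n$ be its $\gamma$-filtration. The $F^n$ are
$\lambda$-ideals, $F^1$ is the kernel of the rank, and $F^n=0$ for
$n>\dim(S)$. On $F^t/F^{t+1}$, the operation $\psi^m$ acts by $m^t$ and
duality acts by $(-1)^t$ (see \cite[Chapters III and V]{FL}). The total
Chern class extends uniquely to a homomorphism on $K_0(S)_{(p)}$ with
values in the units of $\CH^*(S)_{(p)}$, and $c_t$ vanishes on $F^n$ for
$0<t<n$.

\subsection*{1. The logarithm of the Bott element}

For $\varphi\in\ZZ_{(p)}[[T]]$, define numbers $\varphi_t$ by
$\varphi(e^z-1)=\sum_t\varphi_t\,z^t/t!$.

{\bf Lemma 2.1}. There is a natural additive operation $\Psi_\varphi$ on
$K_0(S)_{(p)}$ with $\Psi_\varphi(L)=\varphi(L-1)$ for line bundles $L$.
It commutes with Adams operations and acts on $F^t/F^{t+1}$ by
$\varphi_t$, and $s_t(\Psi_\varphi x)=\varphi_t\,s_t(x)$ for all $t\ge1$.

{\bf Proof}. For a polynomial $\varphi=\sum_m b_m(1+T)^m$, put
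$\Psi_\varphi:=\sum_m b_m\psi^m$, where $\psi^0$ is the rank. Then
$\varphi_t=\sum_m b_m m^t$, and all assertions hold. For $\varphi=T^n$
and a vector bundle $V$, the element $\Psi_\varphi(V)$ is the $n$-th
Newton polynomial in the classes $\gamma^i(V-\rank(V))$. It therefore
vanishes for $n>\dim(S)$. Since $\varphi_t$ depends only on $\varphi$
modulo $T^{t+1}$, the general case follows by truncation.

Now let $l\ge1$ be prime to $p$. We put
\[h(T):=\frac{(1+T)^l-1}{lT},\qquad
\varphi(T):=\log h(T)-\frac1p\log h\big((1+T)^p-1\big).\]
From $\log\frac{e^z-1}{z}=\frac z2+\sum_{t\ge2}\frac{B_t}{t}\frac{z^t}{t!}$
we obtain $\varphi_0=\varphi_1=0$ and
\[\varphi_t=(1-p^{t-1})(l^t-1)\frac{B_t}{t}\qquad(t\ge2). \tag{1}\]
Up to the factor $1-l^t$, these are the values of the $p$-adic zeta
function.

{\bf Lemma 2.2}. The series $\varphi$ lies in $\ZZ_{(p)}[[T]]$. There is
a group homomorphism $\cL:1+F^1\ra F^1$ which commutes with Adams
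operations, vanishes on line bundles, and satisfies
\[\cL\big(\theta^l(V)/l^{\rank(V)}\big)=\Psi_\varphi(V)\]
for every vector bundle $V$.

{\bf Proof}. Every $\lambda$-ring has a natural operation $\delta$ with
$\psi^p(u)=u^p-p\,\delta(u)$. It vanishes on line bundles and satisfies
\[\delta(uv)=\delta(u)v^p+u^p\delta(v)-p\,\delta(u)\delta(v).\]
For $u\in1+F^1$, the element $d(u):=\delta(u)/u^p$ has rank $0$ and is
thus nilpotent. Put
\[\cL(u):=\sum_{m\ge1}\frac{p^{m-1}}{m}\,d(u)^m .\]
The coefficients lie in $\ZZ_{(p)}$, and the series is formally
$-\frac1p\log(1-p\,d(u))$. Since $d(uv)=d(u)+d(v)-p\,d(u)d(v)$, the map
$\cL$ is a homomorphism. It commutes with all homomorphisms of
$\lambda$-rings.

In the torsion-free $\lambda$-ring $\ZZ_{(p)}[T]/(T^N)$, in which $1+T$
is a line element, we have $\cL(u)=\frac1p\log(u^p/\psi^pu)$. Hence
$\cL(h)=\varphi$ there, which shows that $\varphi$ is $p$-integral.
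Substituting $T=L-1$ proves the last formula for a line bundle $L$. The
splitting principle gives it for all $V$.

{\bf Theorem 2.3}. Let $A$ be an abelian scheme over $S$, and let
$a,l\ge1$ be prime to $p$. Then
\[\Psi_\varphi\big(\psi^a[\cH]-[\cH]\big)=0\quad{\rm in}\quad K_0(S)_{(p)}.\]

{\bf Proof}. Divide the equality in Corollary 1.2 by $l^{2g}$ and apply
$\cL$.

{\bf Proof of Theorem C}. The first formula is Theorem 1.1. Applying
$s_t$ to Theorem 2.3 gives $\varphi_t(a^t-1)s_t(\cH)=0$ in
$\CH^t(S)_{(p)}$. Choose $a=l$ with $v_p(l^t-1)=v_p(N_t)$. By (1), the
coefficient has the same valuation as $N_t^2B_t/t=\pm4D_tZ_t$. As $p$ is
arbitrary, the second formula follows.

\subsection*{2. Odd primes}

{\bf Theorem 2.4}. Let $k$ have characteristic $0$, let $p$ be odd, and
let $A$ be an abelian scheme over $S$. For $a$ prime to $p$, the element
$y:=\psi^a[\cH]-[\cH]$ lies in $F^{t(p)}$. In particular, $y=0$ if $p$
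is regular.

{\bf Proof}. We have $y\in F^1$ and $y^\vee=y$. Suppose that $y\in F^t$
with $t<t(p)$. If $t$ is odd, then $y=y^\vee\equiv-y$ modulo $F^{t+1}$,
so $y\in F^{t+1}$. If $t$ is even, let $l$ be a primitive root modulo
$p^2$. By (1), we have $v_p(\varphi_t)=v_p(Z_t)=0$. Theorem 2.3 and
Lemma 2.1 give $\varphi_t\,y\in F^{t+1}$, so again $y\in F^{t+1}$.

\subsection*{3. The prime 2}

For $p=2$, all $\varphi_t$ are even. We therefore need a version of
Theorem 2.3 for $E_A$ in place of $\cH$. We obtain it from Riemann-Roch
for ample line bundles, as used rationally in \cite{vdG}.

{\bf Theorem 2.5}. Let $k$ be algebraically closed of characteristic
$0$, and let $A$ be an abelian scheme over $S$. Then
$\psi^a[\cH]=[\cH]$ in $K_0(S)_{(2)}$ for all odd $a\ge1$.

{\bf Proof}. Pull-back along a finite \'etale cover of odd degree is
injective on $K_0(S)_{(2)}$, by the projection formula and because
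classes of odd rank are invertible. Passing to the cover defined by a
Sylow subgroup, we may thus assume that any given finite \'etale
$S$-scheme has a $2$-group as monodromy group.

{\em Step 1.} Apply this to the kernel of a polarization $\lambda$ of
$A$. If this kernel has even order, it contains a monodromy invariant
subgroup of order $2$. Such a subgroup is isotropic for the commutator
pairing, so $\lambda$ descends to the quotient of $A$ by it
\cite[\S23]{Mu4}. This lowers the degree and does not change
$E:=E_A\cong E_{\hat A}$. Repeating this, we may assume that
$\deg(\lambda)=d^2$ is odd.

{\em Step 2.} Let $\pi:Y\ra S$ be the part of $\Pic_{A/S}$ which
parametrizes line bundles inducing $\lambda$. It is a torsor under
$\hat A$, so $\Omega^1_{Y/S}\cong\pi^*E$. The direct image on $Y$ of the
universal rigidified line bundle is locally free of rank $d$. Let $L$ be
the dual of its determinant. On a geometric fibre, a line bundle $L_0$
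inducing $\lambda$ identifies $Y$ with $\hat A$, and then
$\lambda^*L\cong L_0^{\otimes d}$ by \cite[Proposition 3.11]{Muk}. Hence
$L$ is relatively ample with Euler characteristic $d^{g-1}$. The bundles
$V_1:=\pi_*L$ and $V_3:=\pi_*L^{\otimes3}$ have odd rank, and
Riemann-Roch for $\pi$ gives
\[\psi^3(V_1)\cdot\theta^3(E)=V_3\quad{\rm in}\quad K_0(S)_{(2)}. \tag{2}\]

{\em Step 3.} Let $V$ be $V_1$ or $V_3$, and let $r$ be its rank. We
claim that, after a cover of odd degree, $V\cong\cW\otimes N$ with a line
bundle $N$ and a bundle $\cW$ whose class is fixed by $\psi^a$ for all
odd $a$.

The theta group of $L$, respectively $L^{\otimes3}$, is a central
extension by $\GG_m$ of a finite \'etale group scheme killed by $r$. On
each geometric fibre, $V$ is its unique irreducible representation of
weight $1$ \cite[\S1]{Mu1}. As $r$ is odd, the $r$-th power map of the
theta group is a homomorphism. Its kernel $\cG$ is a finite \'etale
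group scheme of odd order with centre $\mu_r$. Let $G_0$ and $W$ be the
fibres of $\cG$ and $V$ at a closed point. Then $W$ is the only
irreducible representation of $G_0$ with the tautological central
character.

We may assume that the monodromy group $Q$ of $\cG$ is a $2$-group. It
acts trivially on $\mu_r$, so the class of $W$ is $Q$-invariant. Since
$Q$ and $G_0$ have coprime orders, $W$ has a unique extension to
$G_0\rtimes Q$ whose determinant has odd order
\cite[Corollary 8.16]{Is}. By uniqueness, the character of this
extension has values in $\QQ(\mu_r)$. Its values on $Q$ also lie in
$\QQ(\mu_{2^\infty})$ and are thus rational. Hence $\psi^a$ fixes $W$ in
the representation ring of $Q$. Let $\cW$ be the associated bundle on
$S$. It is a $\cG$-module, and by Schur's lemma
$N:={\cal H}om_{\cG}(\cW,V)$ is a line bundle with
$\cW\otimes N\cong V$. This proves the claim.

{\em Step 4.} Take $l=3$. Divide each term in (2) by its rank and apply
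$\cL$. By Step 3 and Lemma 2.2, we get
$\Psi_\varphi(\psi^a[E]-[E])=0$.

Let a bar denote the substitution $T\mapsto(1+T)^{-1}-1$, which
corresponds to $z\mapsto-z$. By (1), we have $\bar\varphi=\varphi$ and
$\varphi=-T^2/3+\ldots$. Since $T+\bar T=T^2/(1+T)$, the series
$\nu:=T\varphi/(T+\bar T)$ lies in $\ZZ_{(2)}[[T]]$ and satisfies
$\nu+\bar\nu=\varphi$ and $\nu_1=-1/3$. By the splitting principle,
$\Psi_{\bar\nu}(x)=\Psi_\nu(x^\vee)$. Therefore
\[\Psi_\nu\big(\psi^a[\cH]-[\cH]\big)=\Psi_\varphi\big(\psi^a[E]-[E]\big)=0.\]
Because $m^t\equiv m$ modulo $2$, the formula for $\nu_t$ in the proof of
Lemma 2.1 shows that $\nu_t\equiv\nu_1$ is odd for all $t\ge1$. So
$\Psi_\nu$ is injective on $F^1$, and the theorem follows.

\subsection*{4. Proof of Theorem B}

Let $p$ be any prime and let $a$ be prime to $p$. In each of the three
cases, we show that
\[\psi^a[\cH^j]\equiv[\cH^j]\quad{\rm modulo}\quad F^{t(p)}. \tag{3}\]
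For an abelian scheme, (3) follows from Theorems 2.4 and 2.5, because
$[\cH^j]=\lambda^j[\cH]$ and $F^{t(p)}$ is a $\lambda$-ideal.

For general $f$, the scheme $\Pic^0_{X/S}$ is an abelian scheme with Lie
algebra $R^1f_*\cO_X$. By the hard Lefschetz theorem and Serre duality,
$f_*\Omega^1_{X/S}$ is dual to $R^1f_*\cO_X$. Thus $f$ and
$\Pic^0_{X/S}$ have the same class $[\cH^1]$, which proves (3) for $j=1$.

The alternating sum of the $[\cH^j]$ is $f_*\lambda_{-1}(\Omega)$ with
$\Omega:=\Omega^1_{X/S}$. It is fixed by $\psi^a$, by Riemann-Roch and the
identity $\psi^a\lambda_{-1}(\Omega)=\theta^a(\Omega)\lambda_{-1}(\Omega)$.
The bundles $\cH^j$ of lowest and highest degree are trivial, and for
surfaces $[\cH^3]=[\cH^1]^\vee=[\cH^1]$. This gives (3) in relative
dimension at most $2$.

If $p$ divides no $Z_i$ with $i\le t$, then $t<t(p)$, and (3) implies
$(a^t-1)c_t(\cH^j)=0$ in $\CH^t(S)_{(p)}$. Choosing $a$ with
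$v_p(a^t-1)=v_p(N_t)$ proves Theorem B. For odd $p$, this argument works
over any field of characteristic $0$.

\bigskip

\section*{\S 3 Restriction to the Cusp}

Let $p$ be a prime, $\Lambda:=\ZZ^g$ and $G:=\GL_g(\ZZ)$. We use \'etale
cohomology with coefficients in $\ZZ/p^n(i)$ and its derived limit over
$n$, the continuous cohomology with coefficients in $\ZZ_p(i)$
\cite{Ja}. For a diagram of $\ZZ[p^{-1}]$-schemes with an action of a
discrete group, $\RG$ is the derived limit over the diagram followed by
group cohomology. In particular, for a scheme $X$ with trivial action,
\[\RG(BG\times X,-)={\rm RHom}\big(C_*(G),\RG(X,-)\big),\]
where $C_*(G)$ is the integral chain complex of $G$. Chern classes of
vector bundles on such objects are pulled back from the classifying
stacks of the general linear groups. Let $V$ be the bundle on
$BG\times X$ given by $\Lambda$, and let $E$ be the Hodge bundle on
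$\cA_g$.

{\bf Theorem 3.1}. For every field $k$ of characteristic $0$, there is a
homomorphism of bigraded rings
\[\partial:H^*(\cA_{g,k},\ZZ_p(*))\ra H^*(BG\times\Spec(k),\ZZ_p(*))\]
with $\partial c_i(E)=c_i(V)$ for all $i$.

We use Mumford's construction in the following form (\cite{Mu2},
\cite[Chapter III]{FC}). Let $R$ be an excellent normal domain which is
complete with respect to a nonzero radical ideal $xR$. Let
$\tau:\Lambda\times\Lambda\ra R[x^{-1}]^\times$ be symmetric and
bimultiplicative, with $\tau(v,v)\in xR$ for all $v\ne0$. Then the split
torus with character group $\Lambda$ has a quotient by the periods
$\tau(v,-)$. This quotient is a semi-abelian scheme over $R$ with the
same $x$-adic completion as the torus, and over $R[x^{-1}]$ it is a
principally polarized abelian scheme $A_\tau$. In particular, the Hodge
bundle of $A_\tau$ is canonically $\Lambda\otimes R[x^{-1}]$. The
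construction is functorial for isomorphisms of the data, and it commutes
with base change along maps $(R,x)\ra(R',x')$ of such pairs. (The rings
$R[x^{-1}]$ below are affinoid over $k((x))$, and $A_\tau$ is the
algebraization of the rigid analytic quotient.)

For a nonempty finite set $I$, let $R_I$ be the completion of the
polynomial ring $k[x_b:b\in I]$ with respect to $x:=\prod_{b\in I}x_b$.
It is an excellent regular domain, and $xR_I$ is radical. We put
$T_I:=\Spec(R_I[x^{-1}])$.

{\bf Lemma 3.2}. The natural map $T_I\ra\GG_{m,k}^I$ induces an
isomorphism on cohomology with coefficients in $F=\ZZ/p^n(i)$.

{\bf Proof}. Let $j:\GG_m^I\ra\AA^I$ be the inclusion and $D$ its
complement. The map $\Spec(R_I)\ra\AA^I$ is regular, hence a limit of
smooth maps by Popescu's theorem. By smooth base change, $\RG(T_I,F)$ is
the cohomology of the pull-back of $Rj_*F$ to $\Spec(R_I)$. By Gabber's
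theorem on henselian pairs \cite{Ga}, this is $\RG(D,Rj_*F|_D)$. The
fibre of
\[\RG(\GG_m^I,F)=\RG(\AA^I,Rj_*F)\ra\RG(D,Rj_*F|_D)\]
is $\RG(\AA^I,j_!F)$, which is also the fibre of
$\RG(\AA^I,F)\ra\RG(D,F)$. The last map is an isomorphism, because
scalar multiplication contracts both $\AA^I$ and $D$ to the origin.

{\bf Proof of Theorem 3.1}. Let $I$ run through the nonempty finite sets
of positive definite symmetric bilinear forms
$b:\Lambda\times\Lambda\ra\ZZ$. These sets form a directed system on
which $G$ acts. For $I\subseteq J$, setting $x_b=1$ for $b\in J\setminus I$
defines a map $R_J\ra R_I$ which sends $x$ to $x$. It also defines
compatible maps $T_I\ra T_J$ and $\GG_m^I\ra\GG_m^J$. We obtain
$G$-equivariant maps of diagrams
\[T:=(T_I)_I\,\stackrel{\rho}{\longrightarrow}\,
{\mathbb T}:=(\GG_m^I)_I\,\stackrel{\pi}{\longrightarrow}\,(\Spec(k))_I.\]
The unit sections form a $G$-equivariant section $\sigma$ of $\pi$. As a
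directed set is contractible, the equivariant cohomology of the last
diagram is that of $BG\times\Spec(k)$. By Lemma 3.2, $\rho^*$ is an
isomorphism on equivariant cohomology.

On $T_I$, consider the pairing
\[\tau_I(v,w):=\prod_{b\in I}x_b^{\,b(v,w)}.\]
For $v\ne0$, all exponents $b(v,v)$ are at least $1$, so
$\tau_I(v,v)\in xR_I$. The pairings $\tau_I$ are compatible with the maps
$T_I\ra T_J$ and with the action of $G$ on $T$ and $\Lambda$. Hence the
$A_{\tau_I}$ form a $G$-equivariant principally polarized abelian scheme
over $T$. Its classifying map $\mu:[T/G]\ra\cA_{g,k}$ satisfies
$\mu^*E\cong\rho^*\pi^*V$. Put
$\partial:=\sigma^*\circ(\rho^*)^{-1}\circ\mu^*$. Then
$\partial c_i(E)=\sigma^*\pi^*c_i(V)=c_i(V)$.

\bigskip

\section*{\S 4 Chern Classes of Integral Representations}

Let $p$ be an odd prime, $t>0$ even, $X:=\Spec(\ZZ[p^{-1}])$ and
\[M:=H^2(X,\ZZ_p(t)).\]
The group $M$ is finite, and by the theorem of Mazur and Wiles its order
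is the $p$-part of $Z_t$. It is isomorphic to $K_{2t-2}(\ZZ)_{(p)}$ by
the theorem of Rost and Voevodsky, and it is cyclic if Vandiver's
conjecture holds for $p$ (see \cite{We} for these facts). We also use
that $H^3(X,F)=0$ for every finite locally constant $p$-primary sheaf
$F$. In particular, $H^2(X,\ZZ/q(t))=M/qM$ for every power $q$ of $p$.

A class $c\in H^{2t}(BG\times X,\ZZ_p(t))$ is a map
$C_*(G)\ra\RG(X,\ZZ_p(t))[2t]$ in the derived category. It induces the
slant products
\[H_{2t-2}(G,\ZZ)\ra M\qquad{\rm and}\qquad H_{2t-2}(G,\ZZ/q)\ra M/qM.\]
They are compatible with reduction of coefficients and natural in $G$ and
$X$. The second depends only on $c$ modulo $q$.

{\bf Theorem 4.1}. Let $g\ge4t$. The slant product with
$c_t(V\oplus V^\vee)$ maps $H_{2t-2}(G,\ZZ)$ onto $M$. The image of the
slant product with $s_t(V\oplus V^\vee)$ contains $tM$.

For $t<p$, this can be deduced from Soul\'e's theorem on \'etale Chern
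classes \cite{So}. Working with homology instead of homotopy groups
avoids the factor $(t-1)!$ which occurs there. In the next two lemmas,
$q>1$ is a power of $p$ and $O:=\ZZ[\zeta_q]$. For a prime
$\ell\equiv1$ modulo $q$, we write $i_\ell:\Spec(\FF_\ell)\ra X$ for the
inclusion and $i_{\ell*}$ for its Gysin map.

{\bf Lemma 4.2}. The subgroups $i_{\ell*}H^0(\FF_\ell,\ZZ/q(t-1))$, for
$\ell\equiv1$ modulo $q$, generate $H^2(X,\ZZ/q(t))$.

{\bf Proof}. The cover $X_q:=\Spec(O[p^{-1}])\ra X$ is finite \'etale.
Its trace map is surjective on sheaves, and so it is surjective on $H^2$
by the vanishing of $H^3$. The Brauer group of $X_q$ is zero, since
$\QQ(\zeta_q)$ is totally imaginary and has a single prime above $p$.
Hence
\[H^2(X_q,\ZZ/q(t))=\Pic(X_q)\otimes\mu_q^{\otimes(t-1)}.\]
Every ideal class contains a prime of degree one lying over some
$\ell\equiv1$ modulo $q$. The Gysin map of such a prime, followed by the
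trace, is $i_{\ell*}$.

{\bf Lemma 4.3}. Let $C$ be cyclic of order $q$, and let $\ell\equiv1$
modulo $q$. There are a $\ZZ[C]$-lattice $L$ and a faithful character
$\chi:C\ra\FF_\ell^\times$ such that, with $y:=c_1(\chi)$, we have in
$H^{2t}(BC\times X,\ZZ/q(t))$:
\[c_t(L\oplus L^\vee)=-2\,i_{\ell*}(y^{t-1}),\qquad
s_t(L\oplus L^\vee)=2t\,i_{\ell*}(y^{t-1}).\]

{\bf Proof}. Let a generator of $C$ act on $O$ by $\zeta_q$. Let
${\mathfrak l}\subset O$ be a prime above $\ell$, and let $\chi$ be the
character of $O/{\mathfrak l}$. The lattices $O$ and ${\mathfrak l}$ give
bundles $E_1$ and $E_2$ on $BC\times X$ which agree away from $\ell$. We
first show that
\[c(E_1)/c(E_2)=1+i_{\ell*}\big((1+y)^{-1}\big). \tag{4}\]
Let $\tilde X$ be obtained from two copies of $X$ by gluing along the
complement of $\ell$. Let $r:\tilde X\ra X$ be the projection and $z$ the
point $\ell$ of the first copy. Gluing $E_1$ on the first copy to $E_2$
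on the second gives a bundle $\tilde E$ on $BC\times\tilde X$. The class
\[u:=c(\tilde E)/r^*c(E_2)-1\]
vanishes on the second copy. Restriction to that copy is split by $r^*$,
so $u$ lifts uniquely to cohomology with supports in $z$. By excision,
we may compute this lift after replacing $X$ by its henselization at
$\ell$. There $\chi$ lifts to a character of the units, and
$E_1=\chi\oplus E'$, $E_2=\ell\chi\oplus E'$ for some bundle $E'$. Thus
$\tilde E\cong(\chi\otimes\cO(z))\oplus E'$, and
\[u=\frac{1+y+[z]}{1+y}-1=[z]\cdot(1+y)^{-1}.\]
Restricting to the first copy gives (4).

If $N$ is a sufficiently large power of $p$, the binomial formula shows
that $c(E_2)^N=1$ modulo $q$ in degrees at most $2t$. So, in these
degrees, the total Chern class of
$L:=O\oplus{\mathfrak l}^{\oplus(N-1)}$ is given by (4); that is,
$c_m(L)=(-1)^{m-1}i_{\ell*}(y^{m-1})$ for $1\le m\le t$. The product of
any two classes in the image of $i_{\ell*}$ is zero, because the normal
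bundle of $i_\ell$ is trivial. As $t$ is even, we get
$c_t(L\oplus L^\vee)=2c_t(L)$, and Newton's formula gives
$s_t(L\oplus L^\vee)=-t\,c_t(L\oplus L^\vee)$.

{\bf Proof of Theorem 4.1}. The homology groups of $G$ are finitely
generated \cite{BS}. The map
$H_m(\GL_n(\ZZ),\ZZ)\ra H_m(\GL_{n+1}(\ZZ),\ZZ)$ is bijective for
$n\ge2m+1$ \cite{vdK}. So, in degrees at most $2t-2$, the homology of $G$
with any constant coefficients is stable. Stabilization adds a trivial
summand to $V$ and is therefore compatible with our slant products.

Let $q_0>1$ be a power of $p$ which kills $M$. Let $q_1$ be a power of
$p$ which kills the $p$-primary torsion of $H_{2t-3}(G,\ZZ)$, and put
$q:=q_0q_1$. Take $\ell$, $C$ and $L$ as in Lemma 4.3. Over
$\bar\FF_\ell$, the class $y^{t-1}$ generates $H^{2t-2}(C,\ZZ/q(t-1))$.
Hence its slant product maps $H_{2t-2}(C,\ZZ/q)$ onto
$H^0(\FF_\ell,\ZZ/q(t-1))$.

After adding trivial summands, $L$ defines a map $C\ra\GL_n(\ZZ)$ with
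$n\ge g$. By stability, this gives a map
$H_{2t-2}(C,\ZZ/q)\ra H_{2t-2}(G,\ZZ/q)$. Now Lemmas 4.2 and 4.3 show
that, for every $m\in M$, there is an $h\in H_{2t-2}(G,\ZZ/q)$ whose
slant products with $c_t(V\oplus V^\vee)$ and $s_t(V\oplus V^\vee)$ are
$-2m$ and $2tm$.

The integral Bockstein of the reduction of $h$ modulo $q_0$ is $q_1$
times the integral Bockstein of $h$, so it vanishes. Thus this reduction
lifts to $H_{2t-2}(G,\ZZ)$. The lift has the same slant products, because
$q_0M=0$. Since $p$ is odd, the theorem follows.

{\bf Lemma 4.4}. Let $k$ be a number field which is abelian over $\QQ$ or
has degree prime to $p$. Then $M\ra H^2(k,\ZZ_p(t))$ is injective.

{\bf Proof}. First let $k=\QQ$, and let $m$ lie in the kernel. Write $m$
as the Bockstein of some $u\in H^1(X,\ZZ/q_0(t))$. Over $\QQ$, the class
$u$ lifts to some $w\in H^1(\QQ,\ZZ_p(t))$. The residue of $w$ at a prime
$\ell\ne p$ lies in $H^0(\FF_\ell,\ZZ_p(t-1))=0$. So the reductions of $w$
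lie in the subgroups $H^1(X,\ZZ/p^n(t))$ of $H^1(\QQ,\ZZ/p^n(t))$. They
define a lift of $u$ to $H^1(X,\ZZ_p(t))$, and hence $m=0$.

By transfer, extensions of degree prime to $p$ preserve injectivity. It
remains to treat abelian $k$ of $p$-power degree. We may assume that
$p-1$ does not divide $t$, since otherwise $M=0$. The field $k$ is
totally real and $t$ is even, so $H^1(k,\ZZ_p(t))$ is finite, by the
theorems of Borel and Soul\'e (see \cite{We}). It therefore equals
$H^0(k,\QQ_p/\ZZ_p(t))$, which is zero because $[k(\zeta_p):k]=p-1$. Also
$H^0(k,\ZZ_p(t))=0$. By the Hochschild-Serre spectral sequence,
$H^2(\QQ,\ZZ_p(t))\ra H^2(k,\ZZ_p(t))$ is injective.

\bigskip

\section*{\S 5 Proof of Theorems A and D}

Let $t>0$ be even and $g\ge4t$. We first pass from the moduli stack to a
projective variety.

{\bf Lemma 5.1}. There are a smooth projective geometrically connected
variety $S$ of dimension $2t$ over $\QQ$ and a morphism $S\ra\cA_g$ such
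that
\[H^{2t}(\cA_{g,k},\ZZ_p(t))\ra H^{2t}(S_k,\ZZ_p(t))\]
is injective for all primes $p$ and all number fields $k$.

{\bf Proof}. Write $\cA_g=[Y/\Delta]$, where $Y$ is the moduli scheme with
level $3$ structure and $\Delta={\rm GSp}_{2g}(\ZZ/3)$. The minimal
compactification $Y^*$ is projective over $\QQ$, carries an action of
$\Delta$, and has boundary of codimension $g$ \cite[Chapter V]{FC}. Let
$P$ be the projective space of a large multiple of the regular
representation of $\Delta$. Then $\Delta$ acts freely on an open subset
$P^\circ$ whose complement has codimension at least $g$.

The variety $W:=(Y\times P^\circ)/\Delta$ is smooth and geometrically
connected. It is open in a projective bundle over $\cA_g$, with
complement of codimension at least $g>t$. By the projective bundle
formula and purity, $H^{2t}(\cA_{g,k},\ZZ_p(t))$ injects into
$H^{2t}(W_k,\ZZ_p(t))$.

Also, $W$ is open in the projective scheme $(Y^*\times P)/\Delta$, with
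complement of codimension at least $g>2t$. A general linear section $S$
of dimension $2t$, which we can choose over $\QQ$, lies in $W$. It is
smooth and geometrically connected by Bertini's theorem. By the Lefschetz
theorem for smooth quasi-projective varieties \cite[Part II, 1.2]{GM},
the pair $(W(\CC),S(\CC))$ is $2t$-connected. The comparison theorem and
the Hochschild-Serre spectral sequence show that the relative cohomology
of $(W_k,S_k)$ with coefficients in $\ZZ/p^n(t)$ vanishes in degrees at
most $2t$. The same then holds for $\ZZ_p(t)$, which proves the lemma.

{\bf Proof of Theorem D}. Take $S$ as in Lemma 5.1, with the induced
abelian scheme. Let $p$ be odd and let $k$ be as in Lemma 4.4. The cycle
class map $\CH^t(S_k)\ra H^{2t}(S_k,\ZZ_p(t))$ respects Chern classes
\cite{Ja}. We have $c(\cH)=c(E\oplus E^\vee)$.

Suppose that $n\,c_t(\cH)=0$ in $\CH^t(S_k)$. By Lemma 5.1, this equality
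holds in $H^{2t}(\cA_{g,k},\ZZ_p(t))$. By Theorem 3.1, we get
$n\,c_t(V\oplus V^\vee)=0$ on $BG\times\Spec(k)$. By Theorem 4.1, $n$
kills the image of $M$ in $H^2(k,\ZZ_p(t))$, and so $nM=0$ by Lemma 4.4.
This proves (a).

Now let $p\nmid t$ and $n\,s_t(\cH)=0$. The same argument gives
$n\,s_t(V\oplus V^\vee)=0$ and $nM=0$. If $p-1$ does not divide $t$, then
$p\nmid D_t$. In this case, the $p$-part of the order of $s_t(\cH)$ is a
multiple of the exponent of $M$, and by Theorem C it divides the order of
$M$. This gives (b).

If $p-1$ divides $t$, then $v_p(D_tZ_t)=1$, and by Theorem C it suffices
to show that $p\mid n$. We use the classical test on a cyclic group, as
in \cite{EG}. Since $p-1\le g$, the lattice $\ZZ[\zeta_p]$ defines a
subgroup $\ZZ/p$ of $G$. Over $\bar k$, the restriction of
$s_t(V\oplus V^\vee)$ to this subgroup is
\[2\sum_{a=1}^{p-1}(ay)^t=-2y^t\ne0,\]
where $y$ generates $H^2(\ZZ/p,\mu_p)$. Hence $p\mid n$.

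A rational equivalence over an infinite abelian extension of $\QQ$ is
defined over a finite subextension, so the lower bounds hold for such
extensions, too. Finally, $\CH^t(\cA_{g,k})$ is by definition the Chow
group of a variety which is open in a vector bundle over $\cA_{g,k}$,
with complement of codimension greater than $t$ \cite{EdG}. Theorem C
applies to this variety, and the lower bounds follow by pulling back to
$S_k$.

{\bf Proof of Theorem A}. Assertion (a) implies (b) by Theorem 2.4 and
the formula $[\cH^j]=\lambda^j[\cH]$. Assertion (b) implies (c) by
applying $c_t$ and taking for $a$ a primitive root modulo $p^2$. If $p$
is irregular, then $p\mid Z_t$ for some even $t$, and so $p\nmid N_t$. By
Theorem D(a), assertion (c) then fails.

{\bf Remark 5.2}. Let $p$ be irregular and $t=t(p)$. By (3), the
congruence $\psi^a[\cH]\equiv[\cH]$ holds modulo $F^{t}$ for every abelian
scheme in characteristic $0$. In the example of Theorem D, it fails
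modulo $F^{t+1}$ whenever $a^t\not\equiv1$ modulo $p$. So $t(p)$ is exactly
the codimension in which Riemann-Roch ceases to hold degree by degree.
For $p=691$, the classes $c_1(\cH),\ldots,c_{11}(\cH)$ vanish at $p$, so
$s_{12}(\cH)=-12\,c_{12}(\cH)$ there. Hence the $691$-primary part of
$c_{12}(\cH)$ has order exactly $691$.

\bigskip

\section*{\S 6 Two Open Questions}

Theorem D does not disprove the conjecture as Maillot and R\"ossler state
it. We detect our cycles through the Galois cohomology of the base field,
and over $\bar\QQ$ the cohomology class of $N_t\,c_t(\cH)$ vanishes
\cite[Th\'eor\`eme 1.2(a)]{MR2}. By Theorem B, the first case of the
conjecture which is left open for abelian schemes occurs at $t=12$ and
$p=691$.

{\bf Question 6.1}. Is the $691$-primary part of $c_{12}(\cH)$ zero in
$\CH^{12}(\cA_{g,\bar\QQ})$ for large $g$?

If it is, then by Theorem D the required rational equivalence is defined
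neither over the maximal abelian extension of $\QQ$ nor over a number
field of degree prime to $691$. In particular, it cannot come from a
Riemann-Roch identity which is valid over cyclotomic fields.

Over arbitrary fields, Theorems C and D suggest the following substitute
for $(*)$.

{\bf Question 6.2}. Let $f$ be as in the introduction and let $t>0$ be
even. Do we have $4D_tZ_t\cdot s_t(\cH^j)=0$ in $\CH^t(S)$ for all $j$?

By Theorem D, no prime factor of $D_tZ_t$ which does not divide $2t$ can
be dropped. For general $j$, it is not known whether these classes are
torsion.

\end{document}
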